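\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A short proof of Rangaswamy's theorem on finitely presented
irreducible representations of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the Leavitt path algebra of a graph $E$ of any size over a field
$K$. Rangaswamy determined when all simple $L$-modules are finitely
presented, both in terms of $E$ and in terms of a chain of ideals of $L$. We
give a short elementary proof of his theorem. Each of its conditions is shown
to say that $E$ is row-finite and that every infinite path avoiding the line
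points is eventually periodic. Under this condition, a presentation of any
simple module, with one generator and at most one relation, is obtained
directly from the set of vertices that annihilate it.
\end{abstract}

\section{Introduction and Preliminaries}

Leavitt path algebras originate in \cite{AA} and \cite{AMP}. Simple modules
over them were constructed from sinks and infinite paths by Chen \cite{C}, and
from infinite emitters by Rangaswamy \cite{R1}. Ara and Rangaswamy \cite{AR1}
found the finite graphs for which all simple modules are finitely presented,
and Rangaswamy \cite[Theorem 1.1]{R2} answered the same question for all
graphs. His result is the equivalence of (1), (2) and (3) below. We add a
fourth statement, the \emph{path condition}, through which our whole proof
passes. For cycles $c$ and $d$, the notation $c\geq d$ means that some path
leads from a vertex of $c$ to a vertex of $d$.

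\begin{theorem}
\label{Main}For any graph $E$ and any field $K$, the following conditions on
$E$ and $L=L_{K}(E)$ are equivalent.

(1) All simple left (equivalently, right) $L$-modules are finitely presented.

(2) There is a continuous well-ordered chain of graded ideals
\[
0\leq I_{1}<\cdots<I_{\alpha}<I_{\alpha+1}<\cdots\qquad(\alpha<\tau)
\]
with union $L$, such that $I_{1}=Soc(L)$ and, whenever $\alpha\geq1$ and
$I_{\alpha}\neq L$, we have
$I_{\alpha+1}/I_{\alpha}\cong M_{\Lambda_{\alpha}}(K[x,x^{-1}])$ for some set
$\Lambda_{\alpha}$.

(3) $E$ is row-finite and one of the following holds.

\quad(a) The saturated closure of the set of line points is $E^{0}$ (so that
$E$ is acyclic).

\quad(b) (i) The cycles of $E$ form a non-empty artinian partially ordered set
under $\geq$; (ii) each infinite path contains a line point or is
tail-equivalent to a rational path; and (iii) whenever a hereditary saturated
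set $H\neq E^{0}$ contains all the line points, $E\backslash H$ has a cycle
without exits and has no line points.

(4) $E$ is row-finite, and each infinite path contains a line point or is
tail-equivalent to a rational path.
\end{theorem}

For finite graphs, the path condition reduces to a familiar one.

\begin{corollary}
\label{Finite}(\cite{AR1}) For a finite graph $E$, all simple
$L_{K}(E)$-modules are finitely presented exactly when no vertex lies on two
different cycles.
\end{corollary}

The proof in \cite{R2} is the only earlier proof of the complete theorem known
to us. It treats acyclic graphs separately, by von Neumann regularity. For
graphs with cycles, it quotes a kernel computation from \cite{AMT}, realizes
graded ideals as Leavitt path algebras of hedgehog graphs, and uses the theory
of categorically noetherian Leavitt path algebras to carry finite presentation
up the chain in (2) by transfinite induction. We need none of these steps.
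Apart from the basic rules of calculation in $L$, we quote only the
description of the socle.

In Section 2, a single module shows that both (1) and (2) fail when (4) does.
In Section 3, a counting argument produces a cycle without exits in
$E\backslash H$, and three choices of $H$ then give (1), (2) and (3). The
argument also avoids a faulty step in the January 2015 version of \cite{R2};
see the Example at the end.

Several ingredients come from earlier work, although we prove them here. The
module in Lemma \ref{Kernel} is that of \cite{C} and \cite{R1}. For an
infinite path its relations were found by Abrams, Mantese and Tonolo
\cite{AMT}, and our computation is close to that of \'{A}nh and Nam
\cite[Theorem 3.3]{AN}; for an infinite emitter see \cite[Section 4]{A}. Lemma
\ref{Count} is a variant of the counting in \cite[Proposition 3.3]{AR2}, and
the matrix units in Lemma \ref{Matrix} are standard (\cite{AAPS}, \cite{AAS}).
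Passing to the vertices in the annihilator of a simple module is a device used
in \cite{AR1}. The modules $Lw/Lg$ of Proposition \ref{Simples} are studied in
\cite{AN}, \cite{KO} and \cite{MT}, and the last step of its proof adapts
\cite[Lemma 2.3]{AMT}, which deals with $g=c-w$. What we add is the reduction
of the theorem to (4), the threefold use of Lemma \ref{Count}, and the torsion
argument for (2) $\Rightarrow$ (4).

\medskip

Our terminology is that of \cite{AAS} and \cite{R2}. A graph $E$ has vertex
set $E^{0}$, edge set $E^{1}$, and source and range maps $s,r$. A vertex is a
\emph{sink}, \emph{regular} or an \emph{infinite emitter} according as the set
of edges it emits is empty, finite and non-empty, or infinite. It is a
\emph{bifurcation} if it emits at least two edges. A graph without infinite
emitters is \emph{row-finite}. Vertices count as paths of length $0$. A
\emph{cycle} is a closed path whose edges have distinct sources, and cycles
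that differ by a rotation are identified. An \emph{exit} of a cycle is an edge
that starts on it but is not one of its edges. A vertex is a \emph{line point}
if no path from it reaches a bifurcation or a cycle. An infinite path is
tail-equivalent to a rational path precisely when it has the form
$\mu\delta\delta\delta\cdots$ with $\mu$ finite and $\delta$ closed; we then
call it \emph{eventually periodic}.

A set $H\subseteq E^{0}$ is \emph{hereditary} if $s(e)\in H$ implies
$r(e)\in H$, and \emph{saturated} if it contains each regular vertex all of
whose edges end in $H$. The line points form a hereditary set, and its
\emph{saturated closure} is the least hereditary saturated set containing it.
The graph $E\backslash H$ results from deleting $H$ and the edges that end in
$H$.

The $K$-algebra $L=L_{K}(E)$ is generated by orthogonal idempotents
$v\in E^{0}$ and elements $e,e^{\ast}$ for $e\in E^{1}$, subject to
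$e=s(e)er(e)$, $e^{\ast}=r(e)e^{\ast}s(e)$ and
\[
\text{(CK-1)}\quad e^{\ast}e=r(e),\quad e^{\ast}f=0\ \ (e\neq f);\qquad
\text{(CK-2)}\quad v=\sum_{s(e)=v}ee^{\ast}\ \ (v\text{ regular}).
\]
We use the following rules freely (\cite[Chapter 1 and Section 2.4]{AAS}). The
algebra $L$ has an involution $\ast$ and a $\mathbb{Z}$-grading with
$\deg e=1=-\deg e^{\ast}$, and the vertices are non-zero in $L$. The monomials
$\mu\nu^{\ast}$, where $\mu,\nu$ are finite paths with $r(\mu)=r(\nu)$, span
$L$. Those with $r(\nu)$ in a hereditary set $H$ span the ideal generated by
$H$. We have $\nu^{\ast}\nu=r(\nu)$, and $\nu^{\ast}\mu=0$ unless one of
$\mu,\nu$ is an initial segment of the other. For any ideal $J$, the set
$J\cap E^{0}$ is hereditary and saturated. Matrices in $M_{\Lambda}(D)$ have
finitely many non-zero entries.

Modules are unital ($LM=M$). The involution interchanges left and right
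modules, so we consider left modules only. A module is \emph{finitely
presented} if it is the quotient of a finitely generated projective module by
a finitely generated submodule. For a vertex $v$ the module $Lv$ is
projective, so by Schanuel's Lemma $Lv/N$ is finitely presented if and only if
$N$ is finitely generated. If $S$ is a simple module over a ring $A$ and
$u\in A$ is an idempotent with $uS\neq0$, then $uS$ is a simple $uAu$-module,
since $uAum=uAm=uS$ for $0\neq m\in uS$.

\medskip

\textbf{Result (a)} (\cite{AMMS}). If $w$ is a line point, then $Lw$ is
simple. The ideal generated by the line points is $Soc(L)$.

\medskip

Consequently, a simple module that is not annihilated by a line point $w$ is
isomorphic to $Lw$, and is finitely presented.

\section{When the graph $E$ fails the path condition}

The necessity of (4) rests on one lemma, which handles infinite emitters and
infinite paths together.

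\begin{lemma}
\label{Kernel}Suppose (4) fails. Then there are a vertex $v$, a simple module
$V$ with a generator $p=vp$, and an infinite set $X$ of non-zero orthogonal
idempotents in $vLv$, such that
\[
N:=\{a\in Lv:ap=0\}=\bigoplus_{\epsilon\in X}L\epsilon .
\]
\end{lemma}

\begin{proof}
If $E$ has an infinite emitter $v$, let $p$ be the path $v$ of length $0$.
Otherwise $E$ is row-finite, and we take an infinite path
$p=e_{1}e_{2}\cdots$ that contains no line point and is not eventually
periodic, and put $v=s(p)$. Write $p=p_{n}q_{n}$, where $p_{n}$ has length
$n$. In the first case only $n=0$ occurs, and $p_{0}=q_{0}=v$.

Let $V$ be the vector space whose basis is the set of all paths $\gamma q_{n}$
with $\gamma$ finite and $r(\gamma)=s(q_{n})$. For fixed $n$, different
$\gamma$ give different paths, since otherwise $q_{n}=\delta q_{n}$ for a
closed path $\delta$, and $p$ would be eventually periodic. Let a vertex fix
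the paths that start at it, let $e$ prefix the edge $e$, and let $e^{\ast}$
delete an initial edge $e$. In each case, the paths to which the operation
does not apply are sent to $0$. The defining relations of $L$ hold; for (CK-2),
note that a basis path starting at a regular vertex has a first edge.

The element $\mu\mu^{\ast}$ fixes the basis paths that begin with $\mu$ and
annihilates the others, and any two basis paths are separated by some
$\mu\mu^{\ast}$. So in a non-zero submodule, a non-zero element with the fewest
terms is a multiple of one path $\gamma q_{n}$. As
$p_{n}\gamma^{\ast}\cdot\gamma q_{n}=p$ and
$\gamma p_{n}^{\ast}\cdot p=\gamma q_{n}$, every basis path generates $V$.
Thus $V$ is simple.

Let $B$ be the set of paths $p_{n}f$, with $f$ an edge, that are not initial
segments of $p$. This set is infinite. That is clear in the first case. In the
second, if $B$ were finite, some $q_{n}$ would contain no bifurcation. Since
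$s(q_{n})$ is not a line point, $q_{n}$ would then reach a cycle and go round
it forever. No member of $B$ is an initial segment of another, so the elements
$\beta\beta^{\ast}$ $(\beta\in B)$ are non-zero orthogonal idempotents. Take
these for $X$. They annihilate $p$, and so
\[
N_{0}:=\bigoplus_{\beta\in B}L\beta\beta^{\ast}
=\sum_{\beta\in B}L\beta^{\ast}\subseteq N.
\]

A finite path $\nu$ from $v$ is either some $p_{n}$ or begins with a member of
$B$, in which case $\nu^{\ast}\in N_{0}$. Moreover, when $p$ is infinite,
(CK-2) gives
\[
p_{n}^{\ast}=\sum_{s(f)=r(p_{n})}f(p_{n}f)^{\ast}
\equiv e_{n+1}p_{n+1}^{\ast}\pmod{N_{0}}.
\]
Hence each $a\in Lv$ is congruent modulo $N_{0}$ to a sum
$\sum_{i}k_{i}\gamma_{i}p_{n}^{\ast}$ with a single $n$, scalars $k_{i}$, and
distinct paths $\gamma_{i}$ ending at $r(p_{n})$. Then
$ap=\sum_{i}k_{i}\gamma_{i}q_{n}$, which is zero only if every $k_{i}$ is.
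Therefore $N=N_{0}$.
\end{proof}

\begin{proposition}
\label{Necessity}Each of the conditions (1), (2) and (3) implies (4).
\end{proposition}

\begin{proof}
Suppose (4) fails, and keep the notation of Lemma \ref{Kernel}. The infinite
direct sum $N$ is not finitely generated, so $V\cong Lv/N$ is not finitely
presented. Thus (1) fails.

Suppose that there is nevertheless a chain as in (2). As $V$ is not finitely
presented, Result (a) gives $I_{1}V=0$. By continuity,
$I_{\alpha}V=0\neq I_{\alpha+1}V$ for some $\alpha\geq1$. Then $V$ is a simple
module over $\bar{L}=L/I_{\alpha}$, and the ideal
$R=I_{\alpha+1}/I_{\alpha}\cong M_{\Lambda_{\alpha}}(K[x,x^{-1}])$ does not
annihilate its generator $p$. Choose a diagonal matrix unit $u\in R$ with
$up\neq0$. The row $u\bar{L}=uR$ is a torsion-free left module over
\[
D=u\bar{L}u=uRu\cong K[x,x^{-1}].
\]
Since $uV$ is a simple $D$-module and $D$ is not a field, $gp=g(up)=0$ for
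some non-zero $g\in D$. Lift $g$ to $a\in L$. Then $av\in N$, so
$av\in L\epsilon_{1}+\cdots+L\epsilon_{m}$ for some distinct
$\epsilon_{i}\in X$. The element $t=v-\epsilon_{1}-\cdots-\epsilon_{m}$
satisfies $at=0$ and $tp=p$. In $\bar{L}$ we get $g(ut)=0$, whence $ut=0$ by
torsion-freeness. This gives $up=utp=0$, a contradiction. So (2) fails as
well.

Finally, assume (3). In case (b), Condition (4) is part of the hypothesis. In
case (a), consider the vertices from which every infinite path contains a line
point. They form a hereditary saturated set containing the line points, so
they exhaust $E^{0}$. Hence (4) holds, and $E$ has no cycles.
\end{proof}

\section{When the graph $E$ satisfies the path condition}

Condition (4) is assumed in the next three statements. The first of them
contains all the graph theory we need.

\begin{lemma}
\label{Count}If a hereditary saturated set $H\neq E^{0}$ contains all the line
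points of $E$, then $F=E\backslash H$ has no line points and has a cycle
without exits.
\end{lemma}

\begin{proof}
Sinks are line points, so each vertex of $F$ is regular in $E$. By saturation
it emits an edge of $F$, and it is therefore the source of an infinite path of
$F$. By (4), all infinite paths of $F$ are eventually periodic. So, within
$F$, every vertex leads to a cycle, and $F$ has no line points.

Fix $v\in F^{0}$. By row-finiteness, only countably many finite paths start at
$v$. A path $\mu\delta\delta\cdots$ is determined by $\mu$ and $\mu\delta$, so
only countably many infinite paths of $F$ start at $v$. Suppose that, within
$F$, every vertex leads to a bifurcation. Then we can walk from $v$ to a
bifurcation, take either of two edges, and repeat indefinitely. This gives a
different infinite path for each infinite binary sequence, which is
impossible. So some vertex leads to no bifurcation of $F$, and the cycle to
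which it leads has no exit in $F$.
\end{proof}

Let $J\neq L$ be an ideal that is generated by vertices and contains all the
line points. Lemma \ref{Count} applies to $H=J\cap E^{0}$. It gives a cycle
$c$, based at $w$ say, whose vertices lie outside $H$ and whose exits all end
in $H$. The algebra $\bar{L}=L/J$ inherits the grading and the involution of
$L$. We use the same letters for elements of $L$ and their images.

\begin{lemma}
\label{Matrix}With this notation, put $D=w\bar{L}w$. Then

(i) $x\mapsto c$ defines an isomorphism $K[x,x^{-1}]\cong D$;

(ii) $\bar{L}w\bar{L}\cong M_{\Lambda}(D)$ for some set $\Lambda$;

(iii) every submodule of $\bar{L}w$ has the form $\bar{L}g$ with $g\in D$.
\end{lemma}

\begin{proof}
We compute in $\bar{L}$. The exits of $c$ vanish there, so (CK-2) gives
$ee^{\ast}=s(e)$ for each edge $e$ of $c$. Hence $cc^{\ast}=c^{\ast}c=w\neq0$.
Put $c^{0}=w$ and $c^{-1}=c^{\ast}$. The powers $c^{k}$ $(k\in\mathbb{Z})$ are
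non-zero and have distinct degrees, so they span a copy $D_{0}$ of
$K[x,x^{-1}]$.

Let $\Lambda$ be the set of paths that end at $w$ and do not visit $w$
earlier, including $w$ itself. None is an initial segment of another, so
\[
\gamma^{\ast}\gamma=w,\qquad\gamma^{\ast}\delta=0
\qquad(\gamma,\delta\in\Lambda,\ \gamma\neq\delta).\tag{$\ast$}
\]
A path $\nu$ from $w$ either vanishes or runs along $c$. In the latter case
$\nu\nu^{\prime}=c^{k}$ for some path $\nu^{\prime}$ and some $k\geq0$, and
$\nu^{\ast}=\nu^{\ast}c^{k}c^{-k}=\nu^{\prime}c^{-k}$. Also, cutting a path
that ends at $w$ at its first visit to $w$ shows that it vanishes or equals
$\gamma c^{j}$ with $\gamma\in\Lambda$. Applied to the monomials
$\mu\nu^{\ast}$, these two remarks give
\[
\bar{L}w=\sum_{\gamma\in\Lambda}\gamma D_{0}.
\]
Since $w\gamma=0$ for $w\neq\gamma\in\Lambda$, we get $D=D_{0}$, which is (i).

The involution now gives $w\bar{L}=\sum_{\delta\in\Lambda}D\delta^{\ast}$. So
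$(d_{\gamma\delta})\mapsto\sum\gamma d_{\gamma\delta}\delta^{\ast}$ maps
$M_{\Lambda}(D)$ onto $\bar{L}w\bar{L}$. By $(\ast)$ this map is
multiplicative and injective, and (ii) follows.

If $M$ is a submodule of $\bar{L}w$, then $wM$ is an ideal of the principal
ideal domain $D$, say $wM=Dg$. For $m=\sum\gamma d_{\gamma}\in M$, we have
$d_{\gamma}=\gamma^{\ast}m\in wM$ by $(\ast)$. Hence $M=\bar{L}g$.
\end{proof}

\begin{proposition}
\label{Simples}Each simple $L$-module $S$ is isomorphic either to $Lw$ for a
line point $w$, or to $Lw/Lg$, where $g$ is a polynomial in a cycle based at
$w$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by $H=\{v\in E^{0}:vS=0\}$. Then $JS=0$, so
$J\neq L$ and $J\cap E^{0}=H$. By Result (a), we may assume that $H$ contains
all the line points. Take $c,w$ and $D$ as in Lemma \ref{Matrix}.

Since $wS\neq0$, we have $S\cong Lw/N$ for a submodule $N\supseteq Jw$. Now
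$Lw/Jw=\bar{L}w$, so $N/Jw=\bar{L}g$ for some $g\in D$. The $D$-module
$wS\cong D/Dg$ is simple, so $g\neq0$. After multiplying $g$ by a unit of $D$,
we may write $g=w-ch$, where $h$ is a linear combination of
$w,c,c^{2},\ldots$. Reading these expressions in $L$, we have
\[
N=Lg+Jw.
\]

It remains to see that $Jw\subseteq Lg$. The space $Jw$ is spanned by the
monomials $\mu\nu^{\ast}$ in which $\nu$ runs from $w$ into $H$. Given such a
$\nu$, choose $k$ so that $c^{k}$ is longer than $\nu$. As $c$ avoids $H$,
neither of $\nu,c^{k}$ is an initial segment of the other, so
$\nu^{\ast}c^{k}=0$. Since $c$ and $h$ commute,
\[
\nu^{\ast}=\nu^{\ast}(w-c^{k}h^{k})
=\nu^{\ast}\bigl(w+ch+\cdots+(ch)^{k-1}\bigr)g\in Lg.
\]
Thus $N=Lg$.
\end{proof}

The theorem now takes only two more applications of Lemma \ref{Count}.

\medskip

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Necessity}, it suffices to assume (4) and derive the other
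conditions. Condition (1) follows from Proposition \ref{Simples}.

For (2), start with $I_{1}=Soc(L)$, the ideal generated by the line points,
and take unions at limit ordinals. If $I_{\alpha}\neq L$, apply Lemma
\ref{Matrix} with $J=I_{\alpha}$ and put $I_{\alpha+1}=I_{\alpha}+LwL$. All
these ideals are generated by vertices, so they are graded and the lemma keeps
applying. The factors have the required form by Lemma \ref{Matrix}(i) and
(ii). Each step adds a new vertex, so the chain reaches $L$.

For (3), suppose (a) does not hold. Lemma \ref{Count} gives (b)(iii) and, when
applied to the saturated closure of the line points, shows that $E$ has
cycles. Statement (b)(ii) is part of (4). To finish (b)(i), let $\mathcal{C}$
be any non-empty set of cycles, and let $H$ be the set of vertices that lead
to no member of $\mathcal{C}$. This is a proper hereditary saturated set
containing the line points, so $E\backslash H$ has a cycle $c$ without exits.
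As $c$ lies outside $H$, we have $c\geq d$ for some $d\in\mathcal{C}$. For any
such $d$, both $d$ and a path from $c$ to $d$ lie in $E\backslash H$, which
forces $d=c$. Thus $\mathcal{C}$ has a member $c$ with $c\geq d$ for no other
member $d$. Taking two-element sets for $\mathcal{C}$ shows that the pre-order
$\geq$ is antisymmetric, and the general case shows that it is artinian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Finite}]
If different cycles $c,d$ are based at the same vertex, then the path
$cdc^{2}dc^{3}d\cdots$ violates (4). Conversely, suppose the cycles are
pairwise disjoint. From some point on, an infinite path in the finite graph
$E$ uses only edges that it uses infinitely often, and each of these lies on a
cycle. Consecutive edges then lie on cycles with a common vertex, hence on the
same cycle. So the path is eventually periodic, and (4) holds.
\end{proof}

EXAMPLE: Let $E$ consist of a loop $c$ at $w$ and an edge $f$ from $w$ to a
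sink, and let $J=Soc(L)$. Then $L/J\cong K[x,x^{-1}]$, and
\[
Lw\cap J=Jw=\bigoplus_{k\geq0}L(c^{k}f)^{\ast}
\]
is not finitely generated. In the January 2015 version of \cite{R2}, Case B of
the proof of Proposition 3.9 takes this intersection to be zero, so that step
fails as written. (We have not compared the journal version.) The end of the
proof of Proposition \ref{Simples} shows why the theorem is unaffected: $Jw$
lies inside the cyclic module $Lg$.

\medskip

REMARK: The proof gives slightly more than the theorem of \cite{R2}. Conditions
(3)(b)(i) and (iii) follow from row-finiteness and (3)(b)(ii) whenever (3)(a)
does not hold. Also, Proposition \ref{Necessity} does not use the grading, so
the word ``graded'' may be omitted from (2).

\end{document}
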